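\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\F}{{\mathcal F}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\M}{{\mathfrak M}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\fin}[1]{\hfill$\Box_{#1}$\medskip}

\begin{document}

\title{High-degree cohomology of the spaces of equilevel algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equilevel algebras of codimension $k$ are the limits of subalgebras of $C^\infty(S^1,\R)$ defined by $k$ conditions $f(x_i)=f(\tilde x_i)$. They form a compact space of dimension $2k$. Vassiliev computed its cohomology for $k\le3$ and found nontrivial classes of degree at most $k$ for arbitrary $k$. We prove that for all large $k$ its mod 2 cohomology is nontrivial in every degree from $0$ to $2k-1$, and that the Betti number in degree $2k-1$ grows superexponentially.

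We also show that the first relation between the Stiefel--Whitney classes of the normal bundle occurs in degree exactly $k$, and that the ring they generate is nonzero up to degree $2k-80$. The least dimension of a linear space of closed curves in $\R^3$ transversal to the conditions imposed by all these algebras is found to be $5k$, up to an additive constant.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Equilevel algebras and their spaces}
A {\em chord} is a pair of points $x,\tilde x\in S^1$; it imposes the condition $f(x)=f(\tilde x)$ on functions. A {\em chord diagram}, that is, a set of $k$ disjoint chords, defines a subalgebra of codimension $k$ in $C^\infty(S^1,\R)$. The limits of these subalgebras are the {\em equilevel algebras}, introduced by Vassiliev \cite{EA} in order to classify singular knots. They form a compact semialgebraic set
$$X_k=\overline{CD}_k(S^1)$$
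of dimension $2k$. The {\em normal bundle} $\N_k$ has the fiber $C^\infty(S^1,\R)/\F$ over $\F\in X_k$. We denote its Stiefel--Whitney classes by $w_1,\dots,w_k$.

By \cite{EA}, the nonzero mod 2 Betti numbers of $X_2$ are $1,1,1,1$, those of $X_3$ are $1,1,2,2$, and both spaces have the rational cohomology of $S^3$. For arbitrary $k$, it is shown there that $w_k$, $w_{k-1}$ and $w_1^{k-1}$ are nonzero, that $\dim H^k(X_k,\Z_2)\ge2$ for even $k>2$, and (using \cite{pacific}) that the ring generated by the $w_i$ maps onto the mod 2 cohomology of the braid group. All these general results concern degrees at most $k$. Below we reach the degree $2k-1$.

As in \cite{EA}, the sign $\Box_N$ closes the proof of statement $N$.

\subsection{Topological computations}

\subsubsection{Nontrivial cohomology groups}

\begin{theorem}\label{top}
1. If $k\ge89$, then $H^{2k-1}(X_k,\Z_2)\ne0$. As $k\to\infty$, the dimension of this group is at least $k^{k/6}e^{-O(k)}$.

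2. For all sufficiently large $k$ $($it is enough that $k\ge10112)$,
$$H^i(X_k,\Z_2)\neq0\quad\mbox{for every } i=0,1,\dots,2k-1.$$
\end{theorem}

\subsubsection{Characteristic classes}

\begin{theorem}\label{first}
1. The monomials in $w_1,\dots,w_k$ of degree less than $k$ are linearly independent in $H^*(X_k,\Z_2)$.

2. For $k\ge2$ this range is sharp, because $w_1w_{k-1}=\lceil k/2\rceil\,w_k$. Moreover, $w_iw_{k-1}=0$ for $i\ge2$, and $w_iw_k=0$ for $i\ge1$.
\end{theorem}

For $k=2,3$ these relations agree with those found in \cite{EA}.

Let $\lambda=(\lambda_1\ge\lambda_2\ge\dots)$ be a partition with sum $|\lambda|$ and $\ell(\lambda)$ nonzero parts, and let $\lambda'$ be its conjugate. The {\em Schur classes} $s_\lambda=\det(w_{\lambda'_a-a+b})$ form a basis of the polynomial ring $\Z_2[w_1,w_2,\dots]$.

\begin{theorem}\label{schur}
If $|\lambda|+3\lambda_1+4\ell(\lambda)+2\le2k$, then $X_k$ contains the real Schubert variety of shape $\lambda$, and the restriction of $\N_k$ to it is stably isomorphic to the tautological bundle. The classes $s_\lambda$ of all such partitions are linearly independent in $H^*(X_k,\Z_2)$.
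\end{theorem}

Denote by ${\rm par}(i)$ the number of partitions of $i$.

\begin{corollary}\label{betti}
1. As $k\to\infty$, uniformly in $0\le i\le2k-4\sqrt k\log k$, the Stiefel--Whitney monomials span a subspace of dimension $(1-o(1))\,{\rm par}(i)$ in $H^i(X_k,\Z_2)$.

2. $H^{4i}(X_k,{\mathbb Q})\ne0$ whenever $0\le4i\le2k-16\sqrt k$.
\end{corollary}

\pf 1. For $i<k$ use Theorem \ref{first}. By \cite{EL}, for almost all partitions of $i\to\infty$ both $\lambda_1$ and $\ell(\lambda)$ equal $(\frac{\sqrt6}{2\pi}+o(1))\sqrt i\log i$. Since $7\sqrt3/\pi<4$, Theorem \ref{schur} applies to these partitions.

2. We may assume $k\ge64$. Let $a$ be the greatest integer with $4a^2+14a+2\le2k$. Then $(2a+2)^2\le2k$, so $4a^2>2k-22a-20>2k-16\sqrt k$. By Theorem \ref{schur}, $X_k$ contains $G_{2a}(\R^{4a})$. The rational cohomology of this Grassmannian is generated by the Pontryagin classes of the tautological bundle and is nonzero in all degrees $4i\le4a^2$, see \cite{borel}. \fin{\ref{betti}}

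\subsubsection{Algebras with one-point support}
Identify an open arc of $S^1$ with $\R$.

\begin{theorem}\label{three}
Let $v\ge0$ be an integer with $3v\le2k-78$. Then the conditions
$$f'(0)=\dots=f^{(k-3)}(0)=0,$$
together with any three independent homogeneous linear conditions on the numbers $f^{(k-2)}(0),\dots,f^{(k+v)}(0)$, define an equilevel algebra of codimension $k$.
\end{theorem}

This is false for $3v\ge2k$: if the support point is allowed to move, these subspaces form a family of dimension $3v+1$.

\begin{corollary}\label{eighty}
The subring of $H^*(X_k,\Z_2)$ generated by $w_1,\dots,w_k$ is nonzero in every degree $0\le i\le2k-80$.
\end{corollary}

\pf For the greatest possible $v$ we have $3v\ge2k-80$. The algebras of Theorem \ref{three} form the Grassmannian $G_3(\R^{v+3})$. Its cohomology is generated by the restrictions of the $w_i$ and is nonzero in all degrees up to $3v$. \fin{\ref{eighty}}

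\subsection{Finite-dimensional approximations of the knot space}
A generic subspace $\LL\subset C^\infty(S^1,\R^3)$ of dimension $N\ge5k$ is transversal to $\F^3$ for all $\F\in X_k$, see \cite{EA}. Obstructions to transversality are studied in \cite{pacific} (for algebras defined by actual chords) and in \cite{EA}. Stiefel--Whitney classes of degree at most $k$ obstruct it only for $N<4k$. The next theorem shows that the bound $5k$ is sharp up to a constant.

\begin{theorem}\label{knots}
For every subspace $\LL\subset C^\infty(S^1,\R^3)$ of dimension $N<5k-80$ there is an algebra $\F\in X_k$ with $\dim(\LL\cap\F^3)>N-3k$.
\end{theorem}

\pf If $k\le40$, then $N<3k$ and there is nothing to prove. Otherwise take $v$ as in the previous proof, so that $N<3(k+v)$. There are linear forms $l_1,l_2,l_3$ in $f'(0),\dots,f^{(k+v)}(0)$, not all zero, such that $l_1(f_1)+l_2(f_2)+l_3(f_3)=0$ on $\LL$. They all vanish on some algebra $\F$ of Theorem \ref{three}. Hence $\LL+\F^3$ lies in a hyperplane. \fin{\ref{knots}}

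\subsection{Related constructions and remaining questions}
The cycles of \S~\ref{sfirst} generalize the cycles $\Sigma_k$ and $\divideontimes$ of \cite{EA}, and the use of the first Fourier harmonics as sections of $\N_k$ also comes from that paper. Grassmannians of subalgebras go back to Mumford \cite{mumford}, who used their large dimension to find non-smoothable curves; see also \cite{bozlee}. Our task is the opposite one: to approximate all points of such a Grassmannian by real chord diagrams. Weighted rescaling and cones over finite sets are standard tools after Pinkham \cite{pinkham}. The vector configurations of \S~\ref{stop} are Gale transforms (compare \cite{stevens}) lying on the graph curves of Bayer and Eisenbud \cite{BE}.

We do not compute the whole cohomology ring. For large $k$, the only degree in which nontriviality remains undecided is $2k$. The numerical constants above are not claimed to be optimal.

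Theorems \ref{first}, \ref{schur}, \ref{three} and \ref{top} are proved in \S\S~\ref{sfirst}, \ref{sschur}, \ref{sthree} and \ref{stop}, respectively.

\section{Basic properties of limits of chord diagrams}

\subsection{Limits of linear conditions}
We use the following facts from \cite[\S~2]{EA}. For every sufficiently large finite-dimensional space $\LL$ of functions, the map $\F\mapsto\F\cap\LL$ embeds $X_k$ in a Grassmannian. One can take for $\LL$ the trigonometric polynomials of high degree, or any larger space, and the topology of $X_k$ does not depend on this choice. The algebras of chord diagrams are dense in $X_k$. Each $\F\in X_k$ contains the constants and an ideal $\bigcap\M_{p_i}^{m_i}$, where $\M_p$ is the ideal of functions vanishing at $p$.

Let $\delta_x$ be the evaluation at $x$. The {\em functional of a chord} is $\delta_x-\delta_{\tilde x}$. Convergence of functionals means convergence on every smooth function.

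\begin{lemma}\label{limit}
Suppose that $k$ independent functionals are limits, as $\eps\to0$, either of functionals vanishing on algebras $\F_\eps\in X_k$, or of linear combinations of the functionals of $k$ chords depending on $\eps$. The chords may have common endpoints. Then the common kernel of the limit functionals belongs to $X_k$.
\end{lemma}

\pf In the first case pass to a sequence $\F_\eps\to\F$. Each $f\in\F$ is a limit of functions $f_\eps\in\F_\eps$ within a finite-dimensional space. Therefore all limit functionals vanish on $\F$, and it remains to compare codimensions. The same argument, applied to a perturbation of the endpoints, shows that the functionals of any $k$ chords vanish on some algebra from $X_k$. This reduces the second case to the first. \fin{\ref{limit}}

For a monic polynomial $T$ of degree $d$ with real roots, let $[T]f$ be the divided difference of $f$ at these roots. It is the sum of the residues of $f/T$, computed from Taylor expansions. It depends continuously on the roots, and $[t^d]f=f^{(d-1)}(0)/(d-1)!$. For simple roots,
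\begin{equation}\label{lagrange}
\sum_{T(x)=0}\frac{x^c}{T'(x)}=0\quad(0\le c<d-1),\qquad \sum_{T(x)=0}\frac{x^{d-1}}{T'(x)}=1 .
\end{equation}

\subsection{Networks}

\begin{definition}\rm
A {\em network} consists of several copies $L_i$ of the real line, positive integers $m_i$ (their {\em multiplicities}), and some chords with endpoints in $\bigsqcup L_i$. Let $\mathcal P$ be the space of functions on $\bigsqcup L_i$ that are polynomials of degree $<m_i$ on each $L_i$. The network is {\em rigid} if only the constants in $\mathcal P$ satisfy the conditions of all its chords.
\end{definition}

Choose distinct points $p_i\in\R\subset S^1$, numbers $\kappa_i>0$, and {\em weights} $\omega_i>0$ such that
$$\max_i\,(m_i-1)\omega_i<\omega:=\min_i\, m_i\omega_i .$$
We {\em place} the network on the circle by the maps $L_i\ni t\mapsto p_i+\kappa_i\eps^{\omega_i}t$.

\begin{lemma}\label{network}
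Let a network depend continuously on $\eps\ge0$ and be rigid for $\eps=0$. Then every functional vanishing on $\B=\R+\bigcap\M_{p_i}^{m_i}$ is a limit of linear combinations of the functionals of the placed chords.
\end{lemma}

\pf Let $1\le c<m_i$. The coefficient of $t^c$ on $L_i$ is a functional on $\mathcal P$ vanishing on the constants. By rigidity it is a combination of chord functionals, with coefficients bounded as $\eps\to0$. By Taylor's formula, the same combination of the placed chords takes on $f$ the value $(\kappa_i\eps^{\omega_i})^cf^{(c)}(p_i)/c!+O(\eps^\omega)$. Now divide by $\eps^{c\omega_i}$. The differences $f(p_i)-f(p_j)$ are obtained in the same way from the differences of constant terms. \fin{\ref{network}}

\subsection{Algebraic cycles}\label{cycles}
The top-dimensional simplices of a semialgebraic triangulation of a compact real algebraic set form a mod 2 cycle \cite[Chapter 11]{BCR}. Suppose that a rational map from a product of real projective spaces to a Grassmannian is defined and injective on a nonempty Zariski open set. Then the closure of the image of this set is a mod 2 cycle: it is the projection of the cycle of the Zariski closure of the graph.

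Let $y_\alpha$ and $o_1,\dots,o_h$ be independent vectors. The {\em Schubert variety of shape} $\lambda$, $\ell(\lambda)\le h$, is the closure of the set of $h$-planes spanned by the vectors $o_i-\sum_{\alpha\le\lambda_i}c_{i\alpha}y_\alpha$ with arbitrary $c_{i\alpha}$. If $|\mu|=|\lambda|$, the class $s_\mu$ of the tautological bundle takes on it the value $1$ for $\mu=\lambda$ and $0$ otherwise \cite{chern}. For any bundle of rank $\ell$, the first row of the determinant defining $s_\mu$ shows that
\begin{equation}\label{factor}
s_\mu=0\ \mbox{ if }\ell(\mu)>\ell,\qquad s_\mu=w_\ell\, s_{\mu^-}\ \mbox{ if }\ell(\mu)=\ell,
\end{equation}
where $\mu^-$ is obtained from $\mu$ by subtracting $1$ from each nonzero part.

\section{Cycles of dimension $k-1$. Proof of Theorem \ref{first}}\label{sfirst}

\subsection{Cycles $\bar C_\lambda$}
Let $k\ge2$. Write a partition of $k-1$ as $\lambda=(\lambda_1,\dots,\lambda_h,1^j)$, where $h\ge1$ and $\lambda_2,\dots,\lambda_h\ge2$. Put $v=\lambda_1$ and $\ell=h+j$. Fix distinct points $p_1,\dots,p_v,q_1,\dots,q_h$. Let $\B$ consist of the functions that have equal values at all these points and satisfy $f^{(c)}(q_i)=0$ for $2\le i\le h$, $1\le c\le\lambda_i-2$. Its codimension is $k-\ell$. Consider the following $\ell$ conditions on $f\in\B$:
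\begin{align}
f(q_1+t)-f(p_1+\Delta(t))&=t^{j+1}\sum_{\alpha=2}^vc_{1\alpha}f'(p_\alpha)+O(t^{j+2}),\label{hook}\\
\frac{f^{(\lambda_i-1)}(q_i)}{(\lambda_i-1)!}&=\sum_{\alpha=1}^{\lambda_i}c_{i\alpha}f'(p_\alpha),\qquad 2\le i\le h.\label{rows}
\end{align}
Here $\Delta$ is a polynomial of degree $\le j+1$ with $\Delta(0)=0$. Its coefficients and the numbers $c_{i\alpha}$ are $k-1$ independent parameters. The resulting subspaces form a cell $C_\lambda\simeq\R^{k-1}$, whose closure $\bar C_\lambda$ is a cycle by \S~\ref{cycles}.

\begin{lemma}\label{cell}
$\bar C_\lambda\subset X_k$.
\end{lemma}

\pf Put $g(t)=f(q_1+t)-f(p_1+\Delta(t))$ and $t_c=c\eps$. Take the $j+1$ chords with the functionals $g(t_0),\dots,g(t_j)$. Their divided differences tend to the Taylor coefficients of $g$ of orders $0,\dots,j$. Next take the $v$ chords
$$\{p_1+\Delta(t_{j+1}),\,p_2\},\quad\{p_2+\eta_2,\,p_3\},\quad\dots,\quad\{p_v+\eta_v,\,q_1+t_{j+1}\},$$
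where $\eta_\alpha=(j+1)!\,\eps^{j+1}c_{1\alpha}$. (For $v=1$ take the single chord with the functional $g(t_{j+1})$.) The sum of their functionals is
$$g(t_{j+1})-\sum_{\alpha\ge2}\bigl(f(p_\alpha+\eta_\alpha)-f(p_\alpha)\bigr).$$
In the divided difference of $g$ at $t_0,\dots,t_{j+1}$, the value $g(t_{j+1})$ has the coefficient $1/((j+1)!\,\eps^{j+1})$. Thus in the limit we obtain the last condition (\ref{hook}). Modulo the chords chosen so far, all differences $f(p_\alpha)-f(p_1)$ are $O(\eps)$.

For $2\le i\le h$ put $Q_i(t)=\prod_{\alpha=1}^{\lambda_i}(t-\alpha)$, define $\sigma_i>0$ by $\sigma_i^{\lambda_i-1}=\sqrt\eps$, and add the chords
$$\{q_i+\alpha\sigma_i,\ p_\alpha+\sqrt\eps\,Q_i'(\alpha)c_{i\alpha}\},\qquad\alpha=1,\dots,\lambda_i .$$
Modulo chords, $f(q_i+\alpha\sigma_i)=f(p_1)+\sqrt\eps\,Q_i'(\alpha)c_{i\alpha}f'(p_\alpha)+O(\eps)$. The divided differences at the points $q_i+\alpha\sigma_i$ of orders less than $\lambda_i-1$ give in the limit the remaining conditions of $\B$. That of order $\lambda_i-1$ gives (\ref{rows}). We have used $k$ chords, so Lemma \ref{limit} applies. \fin{\ref{cell}}

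\begin{lemma}\label{triangular}
Let $|\mu|=k-1$ and $\ell(\mu)\ge\ell(\lambda)$. Then $s_\mu(\N_k)$ takes the value $1$ on $\bar C_\lambda$ if $\mu=\lambda$, and the value $0$ otherwise.
\end{lemma}

\pf On $\bar C_\lambda$ the bundle $\N_k$ is stably isomorphic to the bundle $\B/\F$ of rank $\ell$. By (\ref{factor}), we may assume that $\ell(\mu)=\ell$, and we must evaluate $s_{\mu^-}$ on $w_\ell\frown[\bar C_\lambda]$.

The cosets of functions $f\in\B$ are sections generating this bundle. By Sard's theorem, a generic such section is transversal to zero on all strata of a Whitney stratification of $\bar C_\lambda$. Hence $w_\ell\frown[\bar C_\lambda]$ is represented by the closure of the set $\{\F\in C_\lambda:f\in\F\}$. We can assume that $f'(p_1)=1$.

The condition $f\in\F$ determines the numbers $c_{i1}$, $i\ge2$, in terms of the other parameters. It also gives
$$\Delta=\Delta_0-t^{j+1}\sum_{\alpha\ge2}c_{1\alpha}f'(p_\alpha),$$
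where $\Delta_0$ depends only on $f$. The numbers $c_{i\alpha}$ with $\alpha\ge2$ remain free. Such an algebra is the sum of $\R f$ and its subspace of functions with zero derivative at $p_1$. For the latter functions we can replace $\Delta$ by $\Delta_0$ in (\ref{hook}) and omit $\alpha=1$ in (\ref{rows}). We are left with $j$ fixed conditions and $h$ conditions describing the Schubert cell of shape $\lambda^-$. The value of $s_{\mu^-}$ on its closure is $1$ exactly when $\mu^-=\lambda^-$. \fin{\ref{triangular}}

Order the partitions of $k-1$ by the number of parts. By Lemma \ref{triangular}, the matrix of the values of the $s_\mu$ on the cycles $\bar C_\lambda$ is unitriangular. So there are no relations of degree $k-1$. A relation of lower degree would give one after multiplication by a power of $w_1$. \fin{\ref{first}(1)}

\subsection{The relations}
Let $L$ be the line bundle over $\R P^1=\{\theta\bmod\pi\}$ spanned by the function $c=\cos(\varphi-\theta)$, and let $\tau=w_1(L)$. Taking the coset of $c$ defines a section of ${\rm Hom}(L,\N_k)$ over $X_k\times\R P^1$. Its Euler class $e=w_k+\tau w_{k-1}$ vanishes on the open set where $c\notin\F$.

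Suppose that $c\in\F$. The trigonometric polynomials map onto $C^\infty(S^1,\R)/\F$, so this quotient is a cyclic $\R[c]$-module generated by $\sin(\varphi-\theta)$. Therefore the functions $\sin a(\varphi-\theta)$, $a=1,\dots,k$, form a basis of it. On the open set where they form a basis we have $\N_k\simeq\bigoplus_aL^{\otimes a}$. Hence the classes $w_1+\lceil k/2\rceil\tau$ and $w_i$, $i\ge2$, vanish there.

Our two open sets cover $X_k\times\R P^1$, so the product of $e$ with each of these classes is zero. The K\"unneth components of these products are the required relations. \fin{\ref{first}(2)}

\section{Schubert varieties in $X_k$. Proof of Theorem \ref{schur}}\label{sschur}

In \S~\ref{sfirst} each chord supplied one parameter. Now we use both of its endpoints.

Put $h=2\lceil\ell(\lambda)/2\rceil$ and $n=\lambda_1+h$. Take lines $L_1,\dots,L_n$ of multiplicity $1$ and weight $1$, and connect their origins by $n-1$ chords. All $\kappa_i$ are equal to $1$. We want to obtain the conditions
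\begin{equation}\label{schub}
f'(p_{\lambda_1+i})=\sum_{\alpha\le\lambda_i}c_{i\alpha}f'(p_\alpha),\qquad i=1,\dots,h.
\end{equation}

For each odd $i<h$, the $i$-th and $(i+1)$-st conditions involve the derivatives at $\lambda_i+2$ points $p_\alpha$, $\alpha\in I$. Add a line $K$ of multiplicity $\lambda_i$ and weight $2/(2\lambda_i-1)$. Join distinct points $x_\alpha\in K$ by chords to points $y_\alpha\in L_\alpha$, $\alpha\in I$. The whole network is rigid, and Lemma \ref{network} applies with $\omega=1$.

Put $Q(t)=\prod_{\alpha\in I}(t-x_\alpha)$. For $c=0,1$, consider the combination of the chords at $K$ with the coefficients $x_\alpha^c/Q'(x_\alpha)$. By (\ref{lagrange}), its part on $K$ annihilates the polynomials of degree $<\lambda_i$, and so contributes $o(\eps)$ after placement. The coefficients have zero sum, so the terms $f(p_\alpha)$ cancel modulo the chords between the origins. Dividing by $\eps$, we obtain the two limit functionals
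$$\sum_{\alpha\in I}\frac{y_\alpha}{Q'(x_\alpha)}f'(p_\alpha),\qquad\sum_{\alpha\in I}\frac{x_\alpha y_\alpha}{Q'(x_\alpha)}f'(p_\alpha).$$
As $x_\alpha$ and $y_\alpha$ vary, these pairs are dense among all pairs of linear forms in the $f'(p_\alpha)$, $\alpha\in I$.

The number of chords equals ${\rm codim}\,\B+h$, and it is
$$n-1+\sum_{i<h\ {\rm odd}}(\lambda_i+2)\le\lambda_1+2\ell(\lambda)+1+\frac{|\lambda|+\lambda_1}2\le k.$$
To make it exactly $k$, add further lines of multiplicity and weight $1$, each joined to $L_1$ by one chord. By Lemmas \ref{limit} and \ref{network}, all subspaces of $\B$ defined by (\ref{schub}) belong to $X_k$, and so do their limits. This is the required Schubert variety. The independence of the classes $s_\lambda$ follows from \S~\ref{cycles}. \fin{\ref{schur}}

\section{Three arbitrary conditions. Proof of Theorem \ref{three}}\label{sthree}

To lose only a bounded number of parameters, we must also use the positions of the support points.

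\subsection{A periodic system of vectors}
Put $a(p)=(1,p,p^2)\in\R^3$. For $i\in\Z$, let $T_i$ be the plane spanned by $a(i)$ and $a'(i)$; these planes are pairwise distinct. Call $i$ and $j$ {\em neighbors} if $j-i\in S=\{\pm1,\pm3,\pm5\}$. Put
$$q(t)=\prod_{s\in S}(t-1/s),\qquad b_i(t)=t\,a(i)+\tfrac12a'(i),$$
and define, for neighbors $i,j$,
\begin{equation}\label{base}
p_i=i,\qquad x_{ij}=\frac1{j-i},\qquad z_{ij}=(-1)^i\,\frac{b_i(x_{ij})}{q'(x_{ij})}.
\end{equation}
We have
\begin{equation}\label{meet}
b_i(x_{ij})=x_{ij}\Bigl(1,\frac{i+j}2,\,ij\Bigr)\in T_i\cap T_j.
\end{equation}
The function $t/q'(t)$ is even and neighbors have opposite parity, so $z_{ji}=-z_{ij}$.

Fix $r\ge2$. Now regard $p_i,x_{ij}\in\R$ and $z_{ij}\in\R^3$ as variables, where $1\le i\le r$ and $j$ runs over all six neighbors of $i$. We require $z_{ji}=-z_{ij}$ when both indices are in $[1,r]$. Consider the equations
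\begin{equation}\label{system}
\begin{gathered}
\sum_jx_{ij}^cz_{ij}=0\quad(c=0,1,2,3),\qquad\sum_jx_{ij}^4z_{ij}=(-1)^ia(p_i),\\
\sum_{i\le r<j}z_{ij}=0,
\end{gathered}
\end{equation}
the first line being imposed for each $i=1,\dots,r$.

\begin{lemma}\label{regular}
The point $(\ref{base})$ satisfies $(\ref{system})$, and the differentials of these equations are independent at it.
\end{lemma}

\pf The first line follows from (\ref{lagrange}), for all $i\in\Z$. The sum of the vectors (\ref{base}) over all neighbors $i\le m<j$ is $(-1)^m$ times a polynomial in $m$. By the equations with $c=0$ it does not depend on $m$, so it is zero. For $r\ge5$ this is the last equation. For smaller $r$ the terms with $i<1$ are missing, and {\em from now on, as well as in the statement of the lemma, we assume that $r\ge5$}.

A linear relation between the differentials is given by polynomials $F_1,\dots,F_r$ of degree $\le4$ with values in $(\R^3)^*$, and a covector $-\psi$ for the last equation. Put $F_j=0$ for $j<1$ and $F_j=\psi$ for $j>r$. Differentiation with respect to $z_{ij}$, $x_{ij}$ and $p_i$ gives, for $1\le i\le r$,
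\begin{equation}\label{coker}
F_i(x_{ij})=F_j(x_{ji}),\qquad F_i'(x_{ij})\,b_i(x_{ij})=0,\qquad\deg\bigl(F_i\,a'(i)\bigr)\le3 .
\end{equation}
The polynomial $F_i'b_i$ has degree $\le4$ and six roots, so it is zero. Put $g_i=F_ib_i$. Then
$$g_i'=F_i\,a(i),\qquad g_i-tg_i'=\tfrac12F_i\,a'(i).$$
It follows that $\deg g_i\le3$, and that $g_i=0$ if and only if all values of $F_i$ annihilate $T_i$. In particular, if $g_i=g_j=0$ for two neighbors, then $F_i(x_{ij})$ annihilates $T_i+T_j=\R^3$, and hence is zero.

We prove by induction that $g_i=0$ for $i\le r$. Suppose that $g_j=0$ for all $j<i$. Then $F_{i-5}=0$: this is the definition if $i\le5$, and otherwise $F_{i-5}$ has five roots by the previous remark. So $F_i(-1/5)=0$, and $g_i$ has a double root at $-1/5$. By (\ref{meet}) and (\ref{coker}) for $j=i-1$ and $j=i-3$, it also vanishes at $-1$ and $-1/3$. Thus $g_i=0$.

The covector $\psi$ is a value of both $F_r$ and $F_{r-1}$. It therefore annihilates $T_r+T_{r-1}$, so $\psi=0$. Now every $F_i$ has six roots, and the relation is trivial. \fin{\ref{regular}}

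\subsection{The first limit}

\begin{lemma}\label{multi}
Let $r\ge5$ and $k\ge3r+33$. There is a monic polynomial $R$ of degree $k-3r-2$ with negative roots that has the following property. For every vector polynomial $\tilde a$ of degree $<2r$ sufficiently close to $a$, there are points $p_i$ close to $i$ such that, with $P=\prod_{i=1}^r(t-p_i)$,
$$\{f\in\R+(P^3R):\ [P^5R](\tilde af)=0\}\in X_k .$$
Here $(P^3R)$ is the ideal of functions divisible by $P^3R$ near its roots.
\end{lemma}

\pf Replace $a(p_i)$ by $\tilde a(p_i)$ in (\ref{system}). By Lemma \ref{regular} and the implicit function theorem, the new system has a regular solution close to (\ref{base}). This solution defines the points $p_i$. For any vectors $\beta_i\in\R^3$, it extends to a continuous family, depending on $\eps\ge0$, that satisfies the same system with the equations for $c=3$ replaced by
$$\sum_jx_{ij}^3z_{ij}=\eps\beta_i .$$
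The $\beta_i$ will be chosen below.

{\em The network.} Take lines $L_1,\dots,L_r$ of multiplicity $3$ and weight $1$, with the points $x_{ij}\in L_i$, and a line $L_0$ of multiplicity $1$. For each neighbor $j<i$, join $x_{ij}$ to $x_{ji}$ if $j\ge1$, and to the origin of $L_0$ otherwise. These are $3r$ chords. By (\ref{system}), the vectors $z_{ij}$ with $j<1$ have zero sum. Hence, modulo our chords,
$$Z:=\sum_{i,j}z_{ij}\delta_{x_{ij}}\equiv\sum_{i\le r<j}z_{ij}\delta_{x_{ij}}.$$
The right side has nine terms. The coefficients $z_{r,r+1}$, $z_{r,r+3}$, $z_{r-1,r+2}$ form a basis of $\R^3$ by (\ref{meet}). In this basis each of the three components of the right side has the form
$$\sum_{\alpha=1}^7c_\alpha\delta_{y_\alpha},\qquad\sum c_\alpha=0,\qquad c\ne0 .$$

For each component, order the terms so that the $c_\alpha$ do not increase at $\eps=0$. Then $C_\alpha=c_1+\dots+c_\alpha>0$ for $\alpha<7$ and small $\eps$. Put $u_1=y_1$. For $\alpha=2,\dots,6$, add a line of multiplicity $2$, join its points $0$ and $1$ to $u_{\alpha-1}$ and $y_\alpha$, and denote its point $c_\alpha/C_\alpha$ by $u_\alpha$. Finally, join $u_6$ to $y_7$. Modulo these 11 chords, our component is the sum of the functionals
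\begin{equation}\label{adder}
C_{\alpha-1}\delta_0+c_\alpha\delta_1-C_\alpha\delta_{u_\alpha}
\end{equation}
on the new lines, each of which annihilates affine functions.

We now have $3r+33$ chords. Increase their number to $k$ by adding lines of multiplicity $1$, each joined to $L_0$ by one chord. The network is rigid, because every line except $L_0$ is attached to earlier lines at as many distinct points as its multiplicity. The sum of all multiplicities is $k-2$.

Place $L_1,\dots,L_r$ at $p_1,\dots,p_r$. Place the other lines at fixed negative points, giving the weight $5/m$ to a line of multiplicity $m$. Let $R$ have these points as roots, with the same multiplicities. Then Lemma \ref{network} provides all $k-3$ conditions defining $\B=\R+(P^3R)$.

{\em The three remaining conditions.} After placement, the functionals (\ref{adder}) are $O(\eps^5)$. Therefore
\begin{equation}\label{limZ}
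\lim_{\eps\to0}\eps^{-4}Z(f)=\sum_{i=1}^r\Bigl((-1)^i\kappa_i^4\,\tilde a(p_i)\frac{f^{(4)}(p_i)}{4!}+\kappa_i^3\beta_i\frac{f'''(p_i)}{3!}\Bigr)
\end{equation}
is a limit of combinations of chord functionals. On the other hand, $[P^5R]\tilde a=0$ for reasons of degree. Thus for $f\in\B$ the residue formula gives
$$[P^5R](\tilde af)=\sum_{i=1}^r\Bigl(\frac{\tilde a(p_i)}{P'(p_i)^5R(p_i)}\,\frac{f^{(4)}(p_i)}{4!}+\tilde\beta_i\frac{f'''(p_i)}{3!}\Bigr)$$
with some vectors $\tilde\beta_i$. The sign of $P'(p_i)^5R(p_i)$ is $(-1)^{r-i}$. So we can choose $\kappa_i>0$, and then $\beta_i$, to make (\ref{limZ}) equal to $(-1)^r[P^5R](\tilde af)$ on $\B$.

These three conditions are independent on $\B$. Indeed, the components of $\tilde a$ are independent, and the pairing $[P^2](gh)$ is nondegenerate on polynomials of degree $<2r$. It remains to apply Lemma \ref{limit}. \fin{\ref{multi}}

\subsection{Contraction of the support}
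Put $r=\lceil(v+3)/2\rceil$; then $3r+33\le k$. Suppose first that $r\ge5$.

Take any polynomials $h_n=t^n+O(t^3)$, $n=0,1,2$, of degree $<2r$. As $\eta\to+0$, the vector polynomial with the components $\eta^{-n}h_n(\eta t)$ tends to $a$. Apply Lemma \ref{multi} to it, and transport the resulting algebra by the contraction $t\mapsto\eta t$. On a segment containing the support this contraction extends to a diffeomorphism of $S^1$, so the new algebra is equilevel.

The new algebra is defined by the vanishing of divided differences of $f$ of orders $1,\dots,k-3$, and of divided differences of the $h_nf$ of order $k+2r-3$. All their nodes tend to $0$. By Lemma \ref{limit}, the conditions
$$f'(0)=\dots=f^{(k-3)}(0)=0,\qquad(h_nf)^{(k+2r-3)}(0)=0\quad(n=0,1,2)$$
define an algebra from $X_k$. As the $h_n$ vary, the last three conditions run over a dense cell in the Grassmannian of three-dimensional spaces of linear forms in $f^{(k-2)}(0),\dots,f^{(k+2r-3)}(0)$. Since $X_k$ is closed and $2r-3\ge v$, the theorem follows in this case.

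If $r\le4$, then $v\le5$ and $k\ge39$, and we use \S~\ref{sschur} instead. Apply its construction to $\lambda=(5,5,5)$, for which $|\lambda|+3\lambda_1+4\ell(\lambda)+2=44\le2k$. The fourth condition (\ref{schub}) is the fixed condition $f'(p_9)=0$. We obtain a polynomial $T$ of degree $k-2$ with real roots, among them the simple roots $p_1,\dots,p_8$, such that any three independent conditions on $f'(p_1),\dots,f'(p_8)$ define an equilevel algebra in $\R+(T)$. With $P=\prod_{i\le8}(t-p_i)$, these include the conditions $[PT](\tilde af)=0$ for every $\tilde a$ of degree $<8$ with independent components. The same contraction, with $r=4$, finishes the proof. \fin{\ref{three}}

\section{Cycles of small codimension. Proof of Theorem \ref{top}}\label{stop}

We find degenerate algebras near which $X_k$ is a manifold, and detect cycles by their intersection numbers there. In this section we use the angular coordinate on $S^1$.

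\subsection{Algebras defined by graphs}
Let $G$ be a graph with vertices $1,\dots,r$ and $k$ edges; loops and multiple edges are allowed. A {\em flow} assigns numbers $z_h$ to the half-edges, opposite on the two halves of each edge and with zero sum at each vertex. Let $Z(G)$ be the space of flows. Any collection $x$ of numbers $x_h$ on the half-edges defines linear forms
$$\gamma_i(z)=\sum_{h\ {\rm at}\ i}x_hz_h$$
on $Z(G)$. Let $W(G,x)\subset\R^r$ be the image of the map $\gamma^x=(\gamma_1,\dots,\gamma_r)$. Adding a constant to all $x_h$ at one vertex does not change this map. We call $x$ {\em centered} if the sum of the $x_h$ at each vertex is zero.

\begin{definition}\rm
Let $H$ be a simple 3-connected cubic graph in which every cut of three edges consists of the edges at one vertex. Let $M$ be an {\em induced matching}: a set of disjoint edges whose endpoints are joined by no other edges. A {\em block} is the graph $G$ obtained from $H$ by inserting a new vertex, a {\em midpoint}, into every edge not in $M$. A {\em star} consists of a trivalent vertex, its {\em center}, and the adjacent midpoints.
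\end{definition}

\begin{lemma}\label{general}
Let $G$ be a block. For $x$ in a nonempty Zariski open set, the numbers $x_h$ at each vertex are distinct, $\gamma^x$ is injective, and
\begin{itemize}
\item[a)] any two of the forms $\gamma_i$ are independent;
\item[b)] three of them are dependent only if their vertices lie in one star;
\item[c)] the forms of two different stars span a space of dimension $\le3$ only if the centers are adjacent in $H$.
\end{itemize}
\end{lemma}

We call such $x$ {\em general}.
\medskip

\pf Identify $Z(G)$ with $Z(H)$. Each edge $e$ of $H$ defines, up to sign, a form $z_e$. The relations between these forms are the coboundaries. Thus the $z_e$ are pairwise independent, and the only dependent triples are those at a vertex $i$. Such a triple spans a plane $\Pi_i$ containing no other $z_e$. If $i$ and $j$ are not adjacent, then $\Pi_i\cap\Pi_j=0$, because $H\setminus\{i,j\}$ is connected.

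The form of the midpoint of $e$ is a nonzero multiple of $z_e$. The midpoints of each star span its plane; this gives the injectivity and c). The form of a center $i$ is an arbitrary vector of $\Pi_i$. Choose these vectors one after another. Each time avoid the lines of the $z_e$, the other planes $\Pi_j$, and all planes other than $\Pi_i$ spanned by two forms already chosen. This gives a) and b). \fin{\ref{general}}

Let $x$ be general, centered, and normalized by $x_{h_0}=1$ for a fixed half-edge $h_0$ at a midpoint. Let $p_1,\dots,p_r\in S^1$ be distinct. For small $s\ne0$, give each half-edge $h$ at $i$ the point $p_i+sx_h$. The edges of $G$ then form a chord diagram; denote its algebra by $\F_G(p,x,s)$. Define $\F_G(p,x,0)$ by the conditions
$$f(p_1)=\dots=f(p_r),\qquad\sum_i\gamma_i(z)f'(p_i)=0\quad(z\in Z(G)).$$
These are the limits of the chord conditions of a spanning tree and of the combinations $s^{-1}\sum_{i,h}z_hf(p_i+sx_h)=0$. So $\F_G(p,x,s)\in X_k$ depends continuously on its $r+(2k-r-1)+1=2k$ parameters, including $s=0$.

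\begin{proposition}\label{unique}
Suppose that the algebras of a sequence of chord diagrams tend to $\F=\F_G(p,x,0)$. Then the endpoints of the diagrams approach the points $p_i$, and eventually the chords join these $r$ clusters according to the graph $G$. Moreover, the algebras eventually have the form $\F_G(p^\nu,x^\nu,s^\nu)$ with $(p^\nu,x^\nu,s^\nu)\to(p,x,0)$.
\end{proposition}

\pf We may pass to subsequences. A limit of chords gives a condition $f(y)=f(\tilde y)$ or $f'(y)=0$ satisfied on $\F$, so all endpoints approach the $p_i$. Thus the chords define a graph $G'$ on the vertices $1,\dots,r$, which we can assume to be fixed. It is connected, since otherwise $\F$ would contain a function separating two of the $p_i$. Let $y^\nu$ be the collection of displacements of the endpoints from the $p_i$.

{\em Step 1: $W(G',y^\nu)\to W(G,x)$.} Suppose that vectors $u^\nu$ orthogonal to $W(G',y^\nu)$ tend to $u$. The orthogonality means that the $\nu$-th algebra contains a function which is affine near each $p_i$, with slope $u_i^\nu$. Since $G'$ is connected, its values at the $p_i$ can be taken to tend to $0$. Using fixed cut-off functions, we obtain a limit function in $\F$ with slopes $u_i$. So $u$ is orthogonal to $W(G,x)$. Since $\dim W(G',y^\nu)\le k-r+1=\dim W(G,x)$, the assertion follows.

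Consequently, if the forms of some set of vertices of $G'$ have rank $\le d$ for all displacements, then the forms $\gamma_i$ of the same vertices of $G$ have rank $\le d$.

{\em Step 2: $G'=G$.} By Lemma \ref{general} a), $G'$ has no vertices of valence $\le1$ and no two adjacent vertices of valence $2$. So it is obtained from a graph $H'$ with valences $\ge3$ by inserting one midpoint into all but $u'$ edges. For the same reason, no trivalent vertex of $H'$ carries a subdivided loop: the forms of this vertex and of the midpoint would be proportional.

Let $H$ have $n$ vertices, let $H'$ have $n-d$ vertices, and put $u=|M|$. Since $k-r=n/2$, the graph $H'$ has $3n/2-d$ edges. Hence the sum of the numbers (valence $-\,3$) over its vertices is $d$, and $d\ge0$. Counting the vertices of $G$ and $G'$ gives $u=2d+u'$. Therefore $H'$ has at least
$$(n-d)-d-2u'=n-2u+2d$$
trivalent vertices all of whose edges are subdivided. Each of them, together with its three midpoints, gives four forms of rank $\le2$. By b), this set is a four-point star of $G$. Different vertices give different sets, and $G$ has only $n-2u$ such stars. Thus $d=0$, the unsubdivided edges of $H'$ form a matching $M'$, and the four-point stars of $G$ and $G'$ are the same sets.

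Each of the other $2u$ stars of $G'$ is a dependent triple whose center lies in no four-point star. By b), it is a three-point star of $G$. So all stars coincide. In both graphs the midpoints are exactly the vertices lying in two stars. Hence the graphs have the same midpoints, the same centers, and the same edges between them.

Finally, an edge of $M'$ joins two stars whose forms have rank $\le3$. By c), its ends are adjacent in $H$. Both are covered by $M$, and $M$ is induced, so this edge belongs to $M$. Thus $G'=G$.

{\em Step 3: the positions of the endpoints.} Center the $y^\nu$ and rescale them to unit length. Let $x'$ be a limit of the resulting collections. By Step 1, $W(G,x')\subset W(G,x)$, so $\gamma^{x'}=\gamma^x\circ T$ for a linear operator $T$ on $Z(G)$.

Comparing the forms of the midpoints, we see that $z_e$ is an eigenvector of $T^*$ for each $e\notin M$. So all planes $\Pi_i$ are invariant. For $e=ij\in M$ the form $z_e$ spans $\Pi_i\cap\Pi_j$, and is therefore an eigenvector too. Each $\Pi_i$ now contains three pairwise independent eigenvectors, so $T^*$ is scalar on it. Since $H$ is connected, $T$ is a scalar $\kappa$.

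Then $\gamma^{x'-\kappa x}=0$. The only relation between the forms $z_h$ at one vertex is that their sum is zero. Since $x$ and $x'$ are centered, $x'=\kappa x$. This proves the convergence of the parameters. \fin{\ref{unique}}

\subsection{An open manifold in $X_k$}
Let $U\subset X_k$ consist of the intersections of algebras with disjoint supports, each of which is defined by one chord, or by one condition $f'(p)=0$ (a {\em cusp}), or has the form $\F_G(p,x,0)$ for a block $G$ and general $x$.

\begin{lemma}\label{manifold}
The set $U$ is open in $X_k$ and is a topological $2k$-manifold. Its boundary consists of the algebras with cusps. Local coordinates are given by the parameters $(p,x,s)$ for each block, and by a point of the closed M\"obius band $X_1$ for each chord or cusp.
\end{lemma}

\pf Let $\F=\bigcap\F_c\in U$, where $\F_c$ has codimension $k_c$. The indicated parameters define a continuous map to $U$. It is locally injective: a chord diagram is determined by its algebra, and for $s=0$ we apply Proposition \ref{unique}.

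Suppose that the algebras of some chord diagrams tend to $\F$. Along a subsequence, each chord approaches the support of a single $\F_c$, and the algebras of the chords approaching this support have a limit $\F'_c$. This limit contains $\F$ and all functions vanishing near that support, so it contains $\F_c$. Thus at most $k_c$ chords approach the support of $\F_c$. Since $\sum k_c=k$, equality holds and $\F_c'=\F_c$.

By Proposition \ref{unique}, the image of any small compact neighborhood in the parameter space therefore contains all algebras of chord diagrams close to $\F$. These algebras are dense and the image is closed, so it is a neighborhood of $\F$. A continuous injection of a compact set is an embedding, and the lemma follows. \fin{\ref{manifold}}

\subsection{Intersection numbers}

\begin{proposition}\label{count}
The dimension of $H^{2k-j}(X_k,\Z_2)$ is at least the number of isomorphism classes of graphs with $k$ edges that are disjoint unions of $j$ blocks and have no nontrivial automorphisms.
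\end{proposition}

\pf Let $G=G_1\sqcup\dots\sqcup G_j$ be such a graph. Let $E_G$ be the closure of the set of all algebras $\bigcap_c\F_{G_c}(p^c,x^c,0)$ with distinct support points. These algebras depend rationally on the points of $S^1\simeq\R P^1$ and on the projective classes of the $x^c$, which make $2k-j$ parameters.

If two choices of parameters give the same algebra, then by Proposition \ref{unique} their support points differ by an automorphism of $G$. So these points coincide, and then so do the $x^c$. By \S~\ref{cycles}, $E_G$ is a mod 2 cycle. The same argument shows that the algebras of non-isomorphic graphs are different. By Lemma \ref{manifold}, $E_G\cap U$ consists exactly of the algebras of the graph $G$, and it is locally given by $s_1=\dots=s_j=0$.

Place the blocks in disjoint arcs of the circle. In each block choose two disjoint edges and number the vertices so that these are $12$ and $34$. Order the support points by their numbers. Choose general $x$ so that the halves of the edge $12$ have the greatest $x_h$ at the vertex $1$ and the least $x_h$ at the vertex $2$, while the halves of $34$ have the least $x_h$ at $3$ and the greatest $x_h$ at $4$. (Choose $h_0$ with $x_{h_0}>0$.)

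For $s>0$ the endpoints of the chord $12$ are adjacent on the circle, and for $s<0$ the same holds for the chord $34$. Extend a short path $|s|\le s_0$ at both ends by shrinking the corresponding chord to a cusp. The product of these $j$ paths is a cube in $U$ with boundary in $\partial U$. By Poincar\'e--Lefschetz duality it defines a class in $H_c^{2k-j}(U,\Z_2)$, and hence in $H^{2k-j}(X_k,\Z_2)$.

The cube meets $E_G$ transversally at one point and does not meet the cycles of the other graphs. Thus our class takes the value $1$ on $E_G$ and $0$ on the other cycles. \fin{\ref{count}}

\subsection{End of the proof of Theorem \ref{top}}
Every $k\ge89$ can be written as $6m-u$ with $m\ge16$ and $2\le u\le7$. Let $H$ be the prism formed by two cycles $(a_i)$, $(b_i)$, $i\in\Z/m$, and the rungs $a_ib_i$. It is 3-connected. A cut of three edges meets each of the two cycles in an even number of edges, so it misses one of them. One side of the cut is then a subset of the other cycle, and counting its rungs shows that it is a single vertex.

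Let $M$ consist of the edge $a_0a_1$ and the rungs with numbers $3,5,\dots,2u-1$. This is an induced matching, and the corresponding block has $k$ edges. The rungs are exactly the edges of $H$ lying in two 4-cycles. Hence an automorphism of the block preserves the edge $a_0a_1$, and is either the identity or the reflection $i\mapsto1-i$. The reflection takes the rung $3$ to the rung $m-2\notin M$. So the block has no nontrivial automorphisms, and $H^{2k-1}(X_k,\Z_2)\ne0$ by Proposition \ref{count}.

For the growth estimate we use the following known facts, see \cite{bollobas}, \cite{wormald}, \cite{survey}. For even $n\to\infty$ there are $n^{3n/2}e^{O(n)}$ labeled simple cubic graphs on $n$ vertices. The proportion of those without triangles tends to a positive limit. Almost all of the latter are 3-connected, have no cuts of three edges except those at a vertex, and have no nontrivial automorphisms. Choose even $n$ with $0\le3n-k\le5$. For large $n$ each of these graphs has an induced matching of $3n-k$ edges. Dividing by $n!$, we obtain at least $k^{k/6}e^{-O(k)}$ non-isomorphic blocks with $k$ edges. \fin{\ref{top}(1)}

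Finally, let $k\ge89+90+\dots+167=10112$. For each $j=1,\dots,79$, the number $k$ is a sum of $j$ distinct integers $\ge89$. The union of the corresponding prism blocks has no nontrivial automorphisms, so $H^{2k-j}(X_k,\Z_2)\ne0$ by Proposition \ref{count}. The degrees $i\le2k-80$ are covered by Corollary \ref{eighty}. \fin{\ref{top}(2)}

\end{document}
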